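\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle v\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\vp}{v_\perp}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A gas-structure interaction model]{Existence and stability of solutions for a gas-structure interaction model governed by the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rarefied gas in a three dimensional channel which is closed by a damped elastic plate and contains free rigid bodies. The gas obeys the Boltzmann equation and is diffusely reflected by the walls, which move under the impact of its molecules. We prove local in time existence of bounded solutions for data of any size. Near equilibrium, we prove that solutions are global and that the gas, the plate and the bodies come to rest exponentially fast. The same results hold for rigid bodies in a fixed vessel.
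\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the problem}
This article concerns a rarefied gas which sets in motion the walls that confine it. Such models describe micromechanical devices and small particles whose size is comparable with the mean free path \cite{Ce}. For a viscous compressible fluid under a damped beam, Mitra \cite{Mi} constructed solutions by treating the load of the fluid as a source term. We use that idea to solve the existence problem for the Boltzmann equation coupled with moving structures. We then determine the long time behaviour near equilibrium.

All objects are $\mathbb Z^2$-periodic in $(x_1,x_2)$, and integrals in $x$ are taken over one period. We set $\T^2=\R^2/\mathbb Z^2$. The bottom of the channel is $\{x_3=0\}$ and the plate is $\{x_3=h(t,x_1,x_2)\}$. The channel contains finitely many rigid bodies $q_i(t)+R_i(t)S_i$, possibly none. Here $R_i\in SO(3)$, and $S_i$ is a smooth bounded domain with centre of mass $0$, mass $m_i>0$ and positive definite inertia matrix $J_i$.

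A configuration $(h,(q_i,R_i)_i)$ is \emph{admissible} if $h>0$ and the closed bodies and their periodic copies are pairwise disjoint and lie in the open channel. The \emph{walls} are the bottom, the plate and the boundaries of these bodies. We denote by $d(t)>0$ the least distance between two different walls, by $\Omega(t)$ the region left to the gas, and by $n$ its outward normal. We put
\[
D_T=\{(t,x): 0<t<T,\ x\in\Omega(t)\},\qquad \Sigma_T=\{(t,x): 0<t<T,\ x\in\partial\Omega(t)\}.
\]
The walls are parametrized by the disjoint union $\Gamma$ of two copies $\Gamma_b,\Gamma_p$ of $\T^2$ and of the $\partial S_i$:
\[
X(t,y)=(y,0)\ \text{on }\Gamma_b,\qquad X(t,y)=(y,h(t,y))\ \text{on }\Gamma_p,\qquad X(t,y)=q_i+R_iy\ \text{on }\partial S_i .
\]
The wall velocity is $w=\partial_tX$. The area factor $\J$ equals $\sqrt{1+|\nabla h|^2}$ on $\Gamma_p$ and $1$ elsewhere. We identify functions on $\Sigma_T$ and on $(0,T)\times\Gamma$ through $X$, and we write
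\[
\vp=(v-w)\cdot n,\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad \la=(1+|v|^2)^{1/2}.
\]

The density $F(t,x,v)\geq0$ of the gas solves
\begin{equation}\label{gas}
\left\{\begin{array}{ll}
\partial_tF+v\cdot\nabla_xF=Q(F,F)&\text{in } D_T\times\R^3,\\[1mm]
F=\mathcal RF:=\sqrt{2\pi}\,\mu(v-w)\displaystyle\int_{u_\perp>0}F(t,x,u)\,u_\perp\,du&\text{on }\Sigma_T\times\R^3,\ \vp<0,\\[1mm]
F(0)=F_0&\text{in }\Omega(0)\times\R^3 .
\end{array}\right.
\end{equation}
The boundary condition is diffuse reflection in the frame of the wall. It implies $\int F\vp\,dv=0$. The collision operator is $Q(F,G)=Q^+(F,G)-F\nu[G]$, where
\[
Q^+(F,G)=\iint_{\R^3\times\mathbb S^2} B\,F(v')G(v_*')\,d\sigma\,dv_*,\qquad \nu[G]=\iint_{\R^3\times\mathbb S^2} B\,G(v_*)\,d\sigma\,dv_*,
\]
with $v'=v-((v-v_*)\cdot\sigma)\sigma$ and $v_*'=v+v_*-v'$. We treat hard potentials with angular cutoff, which include hard spheres:
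\[
B=|v-v_*|^\gamma\, b\Big(\frac{|(v-v_*)\cdot\sigma|}{|v-v_*|}\Big),\qquad 0\leq\gamma\leq1,\qquad b\text{ continuous},\quad 0<b(s)\leq Cs\ \text{ for }s>0.
\]

Under a load $g:(0,T)\times\Gamma\to\R^3$ the structures obey
\begin{equation}\label{str}
\left\{\begin{array}{l}
m_0h_{tt}+\alpha\Delta^2h-\beta\Delta h-\delta\Delta h_t=g\cdot e_3\quad\text{on }(0,T)\times\Gamma_p,\\[1mm]
m_iq_i''=\displaystyle\int_{\partial S_i}g\,dy,\qquad \Pi_i'=\int_{\partial S_i}(R_iy)\times g\,dy,\\[3mm]
R_i'y=\omega_i\times R_iy,\qquad \omega_i=R_iJ_i^{-1}R_i^{\top}\Pi_i ,
\end{array}\right.
\end{equation}
with prescribed initial values of $h,h_t,q_i,q_i',R_i,\Pi_i$. The constants satisfy $m_0,\alpha,\delta>0$ and $\beta\geq0$. The system is closed by
\begin{equation}\label{load}
g=\J\Big(\int_{\R^3}v\,\vp F\,dv-n\Big)=\J\int_{\R^3}v\,\vp\,(F-\mu)\,dv .
\end{equation}
The first integral is the momentum delivered by the molecules. The term $-n$ is an exterior pressure on the plate. It exerts no net force or torque on a rigid body.

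\begin{remark}
The wall temperature and the exterior pressure have been set to $1$ by rescaling. The equilibria we consider consist of $F=\mu$, a flat plate at rest, and bodies at rest in any admissible position.
\end{remark}

\subsection{Functional setting and main results}
We denote by $\bar h$ the mean of $h$ over $\T^2$ and set
\[
\|G\|_k=\operatorname*{ess\,sup}\ \la^k\mu^{-1/2}|G|,\qquad
Z=\|h-\bar h\|_{H^{7/2}}+\|h_t\|_{H^{3/2}}+\sum_i\big(|q_i'|+|\Pi_i|\big).
\]
The supremum runs over all the variables of $G$. We have $|w|\leq CZ$. Since $\J n=(-\nabla h,1)$ on the plate, \eqref{load} gives
\begin{equation}\label{gbound}
|g(t,y)|\leq C(1+\|F\|_4)(1+Z(t)).
\end{equation}

\begin{mydef}
A \emph{solution} on $[0,T]$ consists of a motion which is admissible at each time, with
\[
(h,h_t)\in C([0,T];H^{7/2}\times H^{3/2}),\qquad q_i,R_i\in W^{2,\infty}(0,T),
\]
and of a function $F\geq0$ with $\|F\|_4<\infty$, such that \eqref{gas}--\eqref{load} hold. The equations are understood in the sense of distributions. Initial and boundary values are the traces recalled in Section \ref{sec:tr}. A solution on $[0,T_*)$ is a solution on every $[0,T]$ with $T<T_*$.
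\end{mydef}

\begin{thm}\label{local}
Assume that the initial configuration is admissible with $d(0)\geq d_0>0$, that $F_0\geq0$, and that $Z(0)+\|F_0\|_4\leq M$. Then \eqref{gas}--\eqref{load} has a solution on $[0,T]$ for some $T=T(M,d_0)>0$. Moreover, a solution on $[0,T_*)$ with $T_*<\infty$ and
\[
\sup_{t<T_*}\big(\|F(t)\|_4+1/d(t)\big)<\infty
\]
can be continued beyond $T_*$.
\end{thm}

Now fix an admissible configuration $(H,(q_i^*,R_i^*)_i)$ with $H$ constant, whose gas region $\Omega^*$ is connected. We put
\[
N(t)=\|F(t)-\mu\|_4+Z(t),\qquad r(t)=|\bar h(t)-H|+\sum_i\big(|q_i(t)-q_i^*|+|R_i(t)-R_i^*|\big).
\]

\begin{thm}\label{global}
There are $\eps_*,\lambda_*,C>0$ with the following property. If $F_0\geq0$ and $N(0)+r(0)\leq\eps_*$, then \eqref{gas}--\eqref{load} has a solution on $[0,\infty)$, and every local solution extends to $[0,\infty)$. For each global solution there is an admissible configuration $(h^\infty,(q_i^\infty,R_i^\infty)_i)$ such that
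\[
N(t)+|\bar h(t)-h^\infty|+\sum_i\big(|q_i(t)-q_i^\infty|+|R_i(t)-R_i^\infty|\big)\leq Ce^{-\lambda_*t}N(0).
\]
The final height is the constant $h^\infty=\iint F_0\,dv\,dx+\sum_i|S_i|$.
\end{thm}

\begin{thm}\label{vessel}
Replace the channel by a fixed smooth bounded domain of $\R^3$ and delete $h$ from all definitions. Then Theorem \ref{local} holds. Theorem \ref{global}, without the assertions on $h$, holds for data whose mean density is normalized by $\iint F_0\,dv\,dx=|\Omega(0)|$.
\end{thm}

\subsection{Strategy}
(i) \emph{Decoupling.} In a compressible medium the load is a local function of the state of the medium, and there is no added mass. As in \cite{Mi}, we freeze the load and use the smoothing of the damped plate. A merely bounded load produces walls of class $C^{1,1/8}$ in space and time. This is enough to solve the Boltzmann equation in weighted $L^\infty$ spaces.

(ii) \emph{Fixed point.} We follow \cite{Mi} in choosing the bounds one after another, the time last, and in applying Schauder's theorem in a weak topology. Unlike \cite{Mi}, we do not flatten the domain. Flattening would put derivatives of $F$ in the source, and $F$ can be discontinuous even in a fixed non-convex domain \cite{Ki}. The fixed point is taken on the load, in the weak-$*$ topology of $L^\infty$.

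(iii) \emph{Long times.} Up to cubic terms, the work of the gas on the walls cancels a boundary term in the $L^2$ identity of the gas. This gives an energy inequality. We bound $N$ by the energy with an $L^2$--$L^\infty$ argument, and we obtain decay of the energy by compactness.

\subsection{Comments on the assumptions and conclusions}
No compatibility condition is imposed on the data, and the bodies need not be convex. In Theorem \ref{local} the initial deflection may be large. The structural damping $\delta>0$ is needed to keep the wall velocity bounded and H\"older continuous. No friction acts on the bodies or on the mean height of the plate, so their return to rest is due to the gas alone.

We do not prove uniqueness for the coupled system. This is why Theorem \ref{global} is stated for every solution. The rate $\lambda_*$ is not explicit.

\subsection{Bibliographical comments}
For continuum models the theory is well developed. Strong solutions for an incompressible fluid under a damped beam go back to \cite{BdV}. For compressible viscous fluids, see \cite{Mi,MT,BN} for strong solutions with beams, plates and shells, \cite{BS} for weak solutions, and \cite{BG} for a rigid body. A priori estimates for an inviscid gas under a plate are given in \cite{KNT}.

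At the kinetic level, the closest results on coupled motion known to us concern a gas \emph{without collisions}, with a body of special shape translating along a line. This subject was initiated in \cite{CMP}, extended to diffuse reflection in \cite{ACMP,ChS} and to the presence of a wall in \cite{Ko}, and is surveyed in \cite{BCM}. With collisions, moving walls have been studied numerically, for example in \cite{RF,TA}. We know of no earlier existence theorem for the Boltzmann equation coupled with a deformable wall, or with rigid bodies that translate and rotate in three dimensions.

In a fixed domain, global existence and exponential decay near $\mu$ are due to Guo \cite{Gu}; see also \cite{EGKM}. We borrow three ideas from \cite{Gu}: the $L^2$--$L^\infty$ method, which has its roots in \cite{Vi}; the rarity of short flights between two reflections; and the proof of $L^2$ decay by contradiction. The bound on the gain term in Lemma \ref{gain} is of the type used in \cite{DHWY}. Analyticity of the plate semigroup is due to \cite{CT}. The new points are the treatment of unknown moving walls of low regularity and the coupling in each of these steps.

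\subsection{Outline}
Section \ref{sec:lin} treats the decoupled problems. Theorem \ref{local} is proved in Section \ref{sec:loc}. Theorems \ref{global} and \ref{vessel} are proved in Section \ref{sec:glob}.

\section{Analysis of some decoupled equations}\label{sec:lin}
\subsection{Study of the structure equations}
We set $Y=(\Delta h,\,h_t-\bar h_t)$.

\begin{lem}\label{struct}
Let $T\leq1$, $Z(0)<\infty$ and $g\in L^\infty((0,T)\times\Gamma)$. Then \eqref{str} has a unique solution, $Y\in C([0,T];H^{3/2})$, and
\begin{gather}
\sup_{[0,T]}Z\leq C_s\big(Z(0)+T^{1/4}\|g\|_{L^\infty}\big),\label{Zb}\\
\|Y\|_{C^{1/8}([0,T];H^{5/4})}+\|(\bar h_t,(q_i',\Pi_i)_i)\|_{C^{1/8}([0,T])}\leq C\big(Z(0)+\|g\|_{L^\infty}\big).\label{Hol}
\end{gather}
If $g_m\rightharpoonup g$ weakly-$*$ and the initial data are fixed, then $X_m\to X$ in $C^1([0,T]\times\Gamma)$.
\end{lem}

\begin{proof}
The equations for $\bar h$ and for the bodies are ordinary differential equations, and they satisfy the stated bounds. Let $\tilde g$ be the mean free part of $g\cdot e_3$ on $\Gamma_p$. Then $Y'=\mathcal AY+(0,\tilde g/m_0)$, where $\mathcal A$ acts on the Fourier mode $\xi\neq0$ as the matrix
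\[
|\xi|^2\begin{pmatrix}0&-1\\ (\alpha+\beta|\xi|^{-2})/m_0&-\delta/m_0\end{pmatrix}.
\]
After division by $|\xi|^2$, these matrices lie in a compact set of matrices with negative trace and positive determinant. Hence there is $c_0>0$ such that, for mean free $Y$ and $0\leq\kappa\leq2$,
\begin{equation}\label{semi}
\|e^{t\mathcal A}Y\|_{H^{s+\kappa}}\leq Ct^{-\kappa/2}e^{-c_0t}\|Y\|_{H^s},\qquad
\|(e^{t\mathcal A}-I)Y\|_{H^{s-\kappa}}\leq Ct^{\kappa/2}\|Y\|_{H^s}.
\end{equation}
Duhamel's formula with $s=0$, $\kappa=3/2$ gives continuity in $H^{3/2}$ and \eqref{Zb}. Next, $Y(t+s)-Y(t)$ is the sum of $(e^{s\mathcal A}-I)Y(t)$ and a Duhamel integral over $(t,t+s)$. Their norms in $H^{5/4}$ are at most $Cs^{1/8}Z(t)$ and $Cs^{3/8}\|g\|_{L^\infty}$. This proves \eqref{Hol}.

Since $H^{5/4}(\T^2)\subset C^{1/4}$, Ascoli's theorem makes $(X_m)$ relatively compact in $C^1$. Any limit point solves \eqref{str} with load $g$, and so it equals $X$.
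\end{proof}

We call an admissible motion \emph{$(A,d_0)$-regular} if $d\geq d_0$ and the functions $h_t,\nabla h,q_i',R_i'$ have $C^{1/8}$ norms at most $A$, jointly in time and space. By Lemma \ref{struct}, the motion of any solution on $[0,T]$ is regular.

\subsection{Study of a transport equation}\label{sec:tr}
Fix a regular motion. For each $v$, the operator $\partial_t+v\cdot\nabla_x$ is a directional derivative in $D_T$. By the area formula, the lines of direction $(1,v)$ which are tangent to $\Sigma_T$ form a null set. We recall the standard trace theory \cite{Ba,BP}.

Suppose that $G$ and $(\partial_t+v\cdot\nabla_x)G$ are bounded for bounded $v$. Then $G$ is Lipschitz along almost every line. It has traces on $\Sigma_T\times\R^3$ and on every time slice, and they obey the same pointwise bounds as $G$. For $C^1$ functions $\psi$ with bounded support in $v$,
\begin{equation}\label{green}
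\Big[\iint G\psi\,dv\,dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\partial\Omega(t)}\!\int G\psi\,\vp\,dv\,dS\,dt
=\int_{t_1}^{t_2}\!\!\iint(\partial_t+v\cdot\nabla_x)(G\psi)\,dv\,dx\,dt .
\end{equation}
The same formula applies to $G^2$. It extends to other $\psi$ by dominated convergence.

For $x\in\Omega(t)$, or for $x\in\partial\Omega(t)$ and $\vp>0$, the backward flight time is
\[
\tau(t,x,v)=\sup\{s\in(0,t]:\ x-s'v\in\Omega(t-s')\text{ for }0<s'<s\}.
\]
If $\tau<t$, then $(t-\tau,x-\tau v)\in\Sigma_T$. A subscript $\flat$ denotes evaluation at that point.

\begin{lem}\label{short}
The quantity
\[
\varpi(s)=\sup_{(t,x)\in\Sigma_T}\int_{\{\vp>0,\ \tau<t,\ \tau\leq s\}}\la\sm\,dv
\]
tends to $0$ as $s\to0$, uniformly over $(A,d_0)$-regular motions.
\end{lem}

\begin{proof}
Let $|v|\leq\rho$, $\tau<t$ and $\tau\leq s$. If $(\rho+CA)s<d_0$, both ends of the flight lie on the same wall. This wall is the zero set of a function $\Phi(t,x)$ with $|\nabla_x\Phi|\geq1$ on it. Up to a period, $\Phi$ is $x_3$, or $x_3-h$, or $\phi_i(R_i^\top(x-q_i))$ with $\phi_i$ a smooth defining function of $S_i$.

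The function $s'\mapsto\Phi(t-s',x-s'v)$ vanishes at $0$ and at $\tau$, so its derivative vanishes in between. This derivative has $C^{1/8}$ norm at most $C(A,\rho)$, and its modulus at $0$ is $|\nabla_x\Phi||\vp|$. Hence $|\vp|\leq C(A,\rho)s^{1/8}$. The velocities with $|v|\leq\rho$ therefore contribute at most $C(A,\rho)s^{1/8}$. The others contribute at most $C/\rho$.
\end{proof}

\begin{thm}\label{transport}
Let the motion be $(A,d_0)$-regular with $|w|\leq A_0$. Let $0\leq\Lambda\leq C\la$ and $k\in\{3,4\}$, and let $G_0,G_b,P$ have finite norm $\|\cdot\|_k$. If $T\leq T_0(A,d_0)$, the problem
\[
(\partial_t+v\cdot\nabla_x+\Lambda)G=P,\qquad G(0)=G_0,\qquad G=\mathcal RG+G_b\ \text{ for }\vp<0
\]
has a unique solution with $\|G\|_k<\infty$. It satisfies
\[
\|G\|_k\leq C_0\big(\|G_0\|_k+\|G_b\|_k+T\|P\|_k\big),
\]
where $C_0$ depends only on $A_0$. If $G_0,G_b,P\geq0$, then $G\geq0$.
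\end{thm}

\begin{proof}
Let $j=\int_{\vp>0}G\vp\,dv$. Integration along lines gives
\[
G=G^1+\mathbf 1_{\tau<t}\,e^{-\int_0^\tau\Lambda}\sqrt{2\pi}\,\mu(v-w_\flat)\,j_\flat .
\]
Here $G^1$ collects the contributions of $G_0$, $G_b$ and $P$, so that $\|G^1\|_k\leq\|G_0\|_k+\|G_b\|_k+T\|P\|_k$.

Taking the outgoing flux, we see that the problem is equivalent to an equation $j=j^1+\mathcal Kj$ in $L^\infty(\Sigma_T)$, with $|j^1|\leq C(A_0)\|G^1\|_k$. The operator $\mathcal K$ preserves positivity. Since $\mu(v-w_\flat)\leq C(A_0)\la^{-4}\sm$, its norm is at most $C(A_0)\varpi(T)$. By Lemma \ref{short}, this is at most $1/2$ for small $T$. The Neumann series gives all the assertions.
\end{proof}

In the next lemma, functions are extended by zero outside their domain.

\begin{lem}\label{compact}
Let $X_m$ and $X$ be regular motions with $X_m\to X$ in $C^1$. Let $G_m$ be defined on the domain of $X_m$, and assume that $\|G_m\|_4+\|(\partial_t+v\cdot\nabla_x)G_m\|_3\leq C$. Then, along a subsequence:
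\begin{itemize}
\item[(i)] $G_m\rightharpoonup G$ and $(\partial_t+v\cdot\nabla_x)G_m\rightharpoonup(\partial_t+v\cdot\nabla_x)G$ weakly-$*$ in $D_T\times\R^3$;
\item[(ii)] the traces of $G_m$ converge weakly-$*$ on $(0,T)\times\Gamma\times\R^3$ to the trace of $G$, and if $G_m(0)=G_0$ for all $m$, then $G(0)=G_0$;
\item[(iii)] $\int G_m\psi\,dv\to\int G\psi\,dv$ in $L^2$ for every measurable $\psi(v)$ of polynomial growth.
\end{itemize}
\end{lem}

\begin{proof}
Extract weak-$*$ limits and pass to the limit in \eqref{green}, written on $\Gamma$. This is possible because $X_m$, $w_m$ and $\J_mn_m$ converge uniformly. Comparison with \eqref{green} for $G$ gives (i) and (ii).

For (iii) we use the averaging lemma of \cite{GLPS}: if $u$ and $(\partial_t+v\cdot\nabla_x)u$ are bounded in $L^2(\R^7)$ and $\psi$ is bounded with compact support, then $\int u\psi\,dv$ is bounded in $H^{1/2}(\R^4)$. We apply it to $\chi G_m$ with $\chi\in C_c^\infty(D_T)$. Large velocities and a neighbourhood of $\partial D_T$ contribute little, because $\|G_m\|_4\leq C$.
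\end{proof}

\subsection{Study of the collision operator}
\begin{lem}\label{gain}
For $k\in\{3,4\}$ we have $\|Q^+(F,G)\|_k\leq C\|F\|_k\|G\|_k$ and $|\nu[G]|\leq C\la^\gamma\|G\|_3$.
\end{lem}

\begin{proof}
The second bound is immediate. Conservation of energy gives $\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$ and
\[
\la^k\langle v'\rangle^{-k}\langle v_*'\rangle^{-k}\leq C\big(\langle v'\rangle^{-k}+\langle v_*'\rangle^{-k}\big).
\]
It is therefore enough to bound
\[
\iint|v-v_*|^{\gamma-1}|(v-v_*)\cdot\sigma|\,\big(\langle v'\rangle^{-k}+\langle v_*'\rangle^{-k}\big)\sqrt{\mu(v_*)}\,d\sigma\,dv_* .
\]
Under the measure $|(v-v_*)\cdot\sigma|\,d\sigma$, the points $v'$ and $v_*'$ are antipodal and uniformly distributed on the sphere with diameter $[v,v_*]$. So the two terms are equal.

Write $z=v'-v$ and $v_*=v+z+\zeta$ with $\zeta\perp z$. Then $|(v-v_*)\cdot\sigma|\,d\sigma\,dv_*=2|z|^{-1}d\zeta\,dz$. The planar integral $\int|\zeta|^{\gamma-1}\sqrt{\mu(v+z+\zeta)}\,d\zeta$ is uniformly bounded. So is $\int\langle v+z\rangle^{-k}|z|^{-1}dz$, because $k>2$.
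\end{proof}

If $F=\mu+\sm f$, then $Q(F,F)=\sm(-Lf+\mathcal Q(f))$. Here $L=\nu-K$ is the linearized operator, $\nu=\nu[\mu]$, and $\mathcal Q(f)=\mu^{-1/2}Q(\sm f,\sm f)$. Let $\mathbf P$ be the orthogonal projection of $L^2(\R^3)$ onto the span of $\sm$, $v\sm$ and $|v|^2\sm$. We use the following classical facts; see \cite{Gr} and \cite[Lemma 3]{Gu}. The operator $K$ is bounded on $L^2$, $L\mathbf P=0$, and
\begin{equation}\label{grad}
\begin{gathered}
\nu_0\la^\gamma\leq\nu\leq C\la^\gamma\quad(\nu_0>0),\qquad (Lf,f)_{L^2}\geq c\|f-\mathbf Pf\|_{L^2}^2,\\
|Kf(v)|\leq C\|f\|_{L^2},\qquad \la^4|Kf(v)|\leq C\la^{-1}\|\la^4f\|_{L^\infty}.
\end{gathered}
\end{equation}
Lemma \ref{gain} also gives
\begin{equation}\label{quad}
\la^4|\mathcal Q(f)|\leq C\nu\,\|\la^4f\|_{L^\infty}^2 .
\end{equation}

\section{Local existence for the nonlinear coupled system}\label{sec:loc}
\subsection{The Boltzmann equation in a prescribed domain}
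\begin{lem}\label{presc}
Let the motion be $(A,d_0)$-regular with $|w|\leq A_0$. Let $F_0\geq0$ and $\|F_0\|_4\leq M$. If $T\leq T_1(A,A_0,d_0,M)$, then \eqref{gas} has exactly one solution with $F\geq0$ and $\|F\|_4\leq C_0(M+1)$.
\end{lem}

\begin{proof}
Put $M'=C_0(M+1)$. Given $\tilde F\geq0$ with $\|\tilde F\|_4\leq M'$, let $F$ be the solution from Theorem \ref{transport} with
\[
\Lambda=\nu[\tilde F],\qquad P=Q^+(\tilde F,\tilde F),\qquad G_0=F_0,\qquad G_b=0 .
\]
Then $F\geq0$ and $\|F\|_4\leq C_0(M+CTM'^2)\leq M'$ for small $T$.

For two inputs, $F_1-F_2$ solves the linear problem with $\Lambda=\nu[\tilde F_1]$, zero data and source
\[
Q^+(\tilde F_1,\tilde F_1)-Q^+(\tilde F_2,\tilde F_2)-F_2\,\nu[\tilde F_1-\tilde F_2].
\]
By Lemma \ref{gain}, the norm $\|\cdot\|_3$ of this source is at most $CM'\|\tilde F_1-\tilde F_2\|_3$. For small $T$ the map is thus a contraction for $\|\cdot\|_3$, on a set which is closed for this norm.
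\end{proof}

\subsection{The fixed point map and the choice of the constants}
We fix three constants in the following order:
\[
B_1=C_s(M+1),\qquad B_2=C_0(M+1),\qquad B_3=C(1+B_1)(1+B_2).
\]
Here $C_0$ corresponds to the bound $A_0$ for $|w|$ implied by $Z\leq B_1$, and $C$ is the constant in \eqref{gbound}. None of them depends on $T$. Let
\[
\mathcal C_T=\{g\in L^\infty((0,T)\times\Gamma;\R^3):\ \|g\|_{L^\infty}\leq B_3\}.
\]
For $g\in\mathcal C_T$, solve \eqref{str}. If $T\leq1$ and $T^{1/4}B_3\leq1$, then $Z\leq B_1$ by \eqref{Zb}. If moreover $2A_0T\leq d_0/2$, the motion remains admissible with $d\geq d_0/2$. By \eqref{Hol}, it is $(A,d_0/2)$-regular for some $A=A(M)$.

We finally require $T\leq T_1(A,A_0,d_0/2,M)$. Lemma \ref{presc} then yields $F$ with $\|F\|_4\leq B_2$, and we define $\mathcal L(g)$ by \eqref{load}. By \eqref{gbound}, $\mathcal L$ maps $\mathcal C_T$ into itself.

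\subsection{Compactness and continuity}
In the weak-$*$ topology, $\mathcal C_T$ is convex, compact and metrizable.

\begin{lem}
The map $\mathcal L$ is weakly-$*$ continuous on $\mathcal C_T$.
\end{lem}

\begin{proof}
Let $g_m\rightharpoonup g$. By Lemma \ref{struct}, $X_m\to X$ in $C^1$. Lemma \ref{compact} applies to the corresponding densities $F_m$. It gives a limit $F\geq0$ with $\|F\|_4\leq B_2$ and $F(0)=F_0$.

For $\psi\in C_c(\R^3)$ we can write
\[
\int Q(F_m,F_m)\psi\,dv=\iint F_m(v)F_m(v_*)\Psi(v,v_*)\,dv\,dv_*,
\]
where $\Psi$ is bounded by $C\la\langle v_*\rangle$ and is continuous off the diagonal. The bound $\|F_m\|_4\leq B_2$ lets us replace $\Psi$, with a uniformly small error, by a finite sum of products $\psi_1(v)\psi_2(v_*)$. Lemma \ref{compact}(iii) then shows that $Q(F_m,F_m)\to Q(F,F)$ in distributions.

The boundary condition and \eqref{load} are affine in the trace. Their coefficients converge pointwise and are dominated. They pass to the limit by Lemma \ref{compact}(ii). Thus $F$ is the unique solution given by Lemma \ref{presc} for the motion $X$, and $\mathcal L(g_m)\rightharpoonup\mathcal L(g)$ along the subsequence. Since the limit is identified, the whole sequence converges.
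\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{local}]
The Schauder--Tychonoff theorem gives a fixed point of $\mathcal L$, and hence a solution on $[0,T]$.

Now suppose that $\|F\|_4$ and $1/d$ are bounded on $[0,T_*)$. By \eqref{Zb} and \eqref{gbound}, on any interval $[t,t+s]\subset[0,T_*)$ with $s\leq1$,
\[
\sup Z\leq C_sZ(t)+Cs^{1/4}(1+\sup Z).
\]
Taking steps of a fixed small length, we see that $Z$ and $g$ are bounded on $[0,T_*)$. By Lemma \ref{struct} the motion extends to $T_*$, and $F$ has a trace at $T_*$. We restart from these data and join the two solutions.
\end{proof}

\section{Global existence and return to rest}\label{sec:glob}
Throughout this section $F=\mu+\sm f$, so that $N=\|\la^4f\|_{L^\infty}+Z$.

\subsection{A short time estimate and the energy inequality}
\begin{lem}\label{shorttime}
There is a constant $C_2$ with the following property. For each solution on $[0,T]$ there is $s_1>0$ such that, if $N(t_0)\leq1$, then $N\leq C_2N(t_0)$ on $[t_0,t_0+s_1]\cap[0,T]$.
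\end{lem}

\begin{proof}
If $s_1$ is small in terms of the bounds of the solution, \eqref{Zb} gives $Z\leq2C_s$ on this interval. The function $G=F-\mu$ solves the problem of Theorem \ref{transport} with
\[
\Lambda=\nu[F],\qquad P=Q^+(G,F)+Q^+(\mu,G)-\mu\nu[G],\qquad G_b=\mathcal R\mu-\mu .
\]
On the interval we have $\|P\|_4\leq C(1+\|F\|_4)\|G\|_4$, $\|G_b\|_4\leq C\sup Z$ and $|g|\leq C\|G\|_4$. Hence
\[
\|G\|_4\leq C\big(N(t_0)+\sup Z+s_1(1+\|F\|_4)\|G\|_4\big),\qquad \sup Z\leq C\big(N(t_0)+s_1^{1/4}\|G\|_4\big).
\]
We conclude by decreasing $s_1$.
\end{proof}

We now consider solutions on $[0,T]$ which satisfy
\begin{equation}\label{small}
N(t)+r(t)\leq\eps_0\qquad\text{for }0\leq t\leq T,
\end{equation}
with $\eps_0$ small. By Lemma \ref{struct}, their motions are regular with constants independent of $T$. Define $\vartheta$ and $f_w$ on the boundary by
\[
1+\vartheta=\sqrt{2\pi}\int_{\vp>0}F\vp\,dv,\qquad f_w=\sm\,(\vartheta+v\cdot w).
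\]
Since $\sqrt{2\pi}\int_{v\cdot n>0}\mu\,v\cdot n\,dv=1$, we have
\begin{equation}\label{theta}
|\vartheta|\leq C|w|+C\int_{\vp>0}\la\sm\,|f|\,dv .
\end{equation}
For $\vp<0$ the boundary condition reads $f=\sm\,\big((1+\vartheta)e^{v\cdot w-|w|^2/2}-1\big)$. Therefore
\begin{equation}\label{inc}
\la^4|f-f_w|\leq C|w|\big(|w|+|\vartheta|\big)\qquad\text{for }\vp<0 .
\end{equation}
We introduce the energy and the dissipation
\begin{align*}
\E&=\frac12\iint f^2\,dv\,dx+\frac12\int_{\T^2}\big(m_0h_t^2+\alpha|\Delta h|^2+\beta|\nabla h|^2\big)+\frac12\sum_i\big(m_i|q_i'|^2+\omega_i\cdot\Pi_i\big),\\
\mathcal D&=\iint fLf\,dv\,dx+\frac12\int_{\partial\Omega(t)}\int(f-f_w)^2|\vp|\,dv\,dS .
\end{align*}
Note that $\E\leq CN^2$.

\begin{lem}\label{energy}
Assume \eqref{small} and let $N_*=\sup_{[0,T]}N$. Then, for $0\leq t_1\leq t_2\leq T$,
\[
\E(t_2)+\int_{t_1}^{t_2}\mathcal D\,dt\leq\E(t_1)+C(t_2-t_1)N_*^3 .
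\]
\end{lem}

\begin{proof}
Apply \eqref{green} to $f^2/2$. By \eqref{quad}, the term containing $\mathcal Q(f)$ is $O(N_*^3)$ per unit time. In the boundary term we write $f^2=(f-f_w)^2+2ff_w-f_w^2$.

The condition $\int F\vp\,dv=0$ gives $\int\sm f\vp\,dv=w\cdot n$. Together with \eqref{load}, this yields
\[
\int ff_w\vp\,dv=\vartheta\,w\cdot n+\J^{-1}w\cdot g .
\]
A direct computation gives $\int f_w^2\vp\,dv=2\vartheta\,w\cdot n+O(N_*^3)$. The terms $\vartheta\,w\cdot n$ cancel. Using \eqref{inc} for $\vp<0$, we obtain
\[
\frac12\int f^2\vp\,dv=\frac12\int(f-f_w)^2|\vp|\,dv+\J^{-1}w\cdot g+O(N_*^3).
\]
On the other hand, by \eqref{str}, the derivative of the structural part of $\E$ is $\int_\Gamma w\cdot g\,dy-\delta\int_{\T^2}|\nabla h_t|^2$. Since $dS=\J\,dy$, the work of the load cancels when the two identities are added.
\end{proof}

\subsection{The uniform estimate}
Let $\lambda=\frac12\min(\nu_0,c_0)$, with $c_0$ as in \eqref{semi}. For a function $u\geq0$ of time we set
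\[
[u]_t=\sup_{0\leq s\leq t}e^{-\lambda(t-s)}u(s).
\]
The supremum is essential when $u$ is defined only almost everywhere.

\begin{prop}\label{unif}
There are $\eps_0,C_1>0$, independent of $T$, such that \eqref{small} implies
\[
N(t)\leq C_1\big(e^{-\lambda t}N(0)+[\E^{1/2}]_t\big)\qquad\text{for }0\leq t\leq T.
\]
\end{prop}

\begin{proof}
Say that a quantity $u(t)$ is \emph{controlled} if, for each $\eps>0$, there are $\eps_0$ and $C_\eps$ such that \eqref{small} implies
\[
u(t)\leq\eps[N]_t+C_\eps\big(e^{-\lambda t}N(0)+[\E^{1/2}]_t\big).
\]
Sums and constant multiples of controlled quantities are controlled. If $u$ is controlled, so is $[u]$. It is enough to show that $N$ is controlled: we then take $\eps=1/2$, apply $[\,\cdot\,]_t$, and absorb $\frac12[N]_t$.

We shall often use the following bound. For $s>0$, the quantities $\la^4|f|$, $|\vartheta|$ and $|g|$ at time $t-s$, traces included, are at most $Ce^{\lambda s}[N]_t$.

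\emph{Step 1. The quantity $Z$ is controlled.} We have $|\bar h_t|+\sum_i(|q_i'|+|\Pi_i|)\leq C\E^{1/2}$. Write $Y=e^{t\mathcal A}Y(0)+Y^g$. By \eqref{semi}, the first term is at most $Ce^{-\lambda t}N(0)$ in $H^{3/2}$, and
\[
\|Y^g(t)\|_{H^{7/4}}\leq C\int_0^ts^{-7/8}e^{-(c_0-\lambda)s}ds\,[N]_t\leq C[N]_t .
\]
Also $\|Y^g(t)\|_{L^2}\leq C\E(t)^{1/2}+Ce^{-\lambda t}N(0)$. Interpolation shows that $\|Y^g\|_{H^{3/2}}$ is controlled.

\emph{Step 2. Decomposition of $f$.} We integrate $(\partial_t+v\cdot\nabla_x+\nu)f=Kf+\mathcal Q(f)$ backward along lines. At interior points and at outgoing boundary points this gives $f=f^1+f^2+f^3$, where
\[
f^1=\int_0^\tau e^{-\nu s}(Kf)(t-s,x-sv,v)\,ds,\qquad f^2=\mathbf 1_{\tau<t}\,e^{-\nu\tau}\sm\,\vartheta_\flat .
\]
The remainder $f^3$ contains the initial datum, the term $\sm\,v\cdot w_\flat$, the error in \eqref{inc}, and the integral of $\mathcal Q(f)$. By \eqref{quad} and $\nu\geq2\lambda$,
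\[
\la^4|f^3|\leq C\big(e^{-\lambda t}N(0)+[Z]_t+\eps_0[N]_t\big).
\]
Thus $\sup_{x,v}\la^4|f^3|$ is controlled.

\emph{Step 3. The quantity $\sup_x\|f^1(t,x,\cdot)\|_{L^2_v}$ is controlled.} This includes boundary points, where only $\vp>0$ is considered. Let $\rho\geq1$. By the last bound in \eqref{grad}, the regions $|v|>\rho$ and $s<1/\rho$ contribute at most $C\rho^{-1}[N]_t$.

For the rest, put $\varphi(t,x)=\|f(t,x,\cdot)\|_{L^2_v}$, extended by zero outside $\Omega(t)$. By \eqref{grad}, $|Kf|\leq C\varphi$. A ball of radius $\rho s$ meets at most $C(1+\rho s)^2$ period cells. The substitution $v\mapsto x-sv$ therefore gives
\[
\|\varphi(t-s,x-sv)\|_{L^2(|v|\leq\rho)}\leq Cs^{-3/2}(1+\rho s)\,\E(t-s)^{1/2}.
\]
By Minkowski's inequality, the remaining contribution is at most $C_\rho[\E^{1/2}]_t$.

\emph{Step 4. An $L^2$ bound for $\vartheta$.} We claim that, on every interval $I\subset[0,T]$ of length at most $1$,
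\begin{equation}\label{L2theta}
\int_I\int_{\partial\Omega(t)}\vartheta^2\,dS\,dt\leq C\sup_I\E+C\eps_0\sup_IN^2 .
\end{equation}
Let $n^*(x)$ be a smooth, periodic extension of the normal of $\Omega^*$, bounded together with its gradient. Apply \eqref{green} to $f^2$ with $\psi=\la^{-2}v\cdot n^*(x)$. The functions $\nu\psi$ and $v\cdot\nabla_x\psi$ are bounded, and $K$ is bounded on $L^2$. So all the terms other than the lateral boundary term are bounded by the right side of \eqref{L2theta}.

On $\Sigma_T$, \eqref{small} gives $\psi\vp=\la^{-2}(v\cdot n)^2+O(\eps_0)$. Hence the integral of $f^2\la^{-2}(v\cdot n)^2$ over the boundary obeys the same bound. Keeping only $\vp<0$ and using \eqref{inc}, we get
\[
\vartheta^2\leq C\int f^2\la^{-2}(v\cdot n)^2\,dv+C|w|^2 .
\]
Since $\int|w|^2dS\leq C\E$, the claim follows.

\emph{Step 5. The quantity $\Theta(t)=\|\vartheta(t)\|_{L^\infty}$ is controlled.} Insert the decomposition of $f$ in \eqref{theta}. By Steps 1--3, it remains to estimate $\int_{\vp>0}\la\sm\,|f^2|\,dv$. The regions $|v|>\rho$, $\tau>\rho$ and $\tau\leq1/\rho$ contribute at most
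\[
C\big(\rho^{-1}+e^{-\lambda\rho}+\varpi(1/\rho)\big)[N]_t .
\]
By Lemma \ref{short}, the factor tends to $0$ as $\rho\to\infty$.

Every remaining velocity with $\tau<t$ has the form
\[
v=\frac{x-X(t-s,y)-\mathbf k}{s},\qquad \frac1\rho<s\leq\rho,\quad y\in\Gamma,
\]
where $s=\tau$ and $\mathbf k$ belongs to a set of at most $C_\rho$ periods. For these velocities, $\vartheta_\flat=\vartheta(t-s,y)$. The map $(s,y)\mapsto v$ is $C^1$, with Jacobian at most $C_\rho$ where $|v|\leq\rho$. By the area formula and \eqref{L2theta}, their contribution is at most
\[
C_\rho\int_{\max(0,t-\rho)}^t\int_\Gamma|\vartheta|\,dy\,dt'\leq C_\rho'\big([\E^{1/2}]_t+\eps_0^{1/2}[N]_t\big).
\]
We choose $\rho$ first and $\eps_0$ afterwards.

\emph{Step 6. End of the proof.} We have $\la^4|f^2|\leq C[\Theta]_t$. By Steps 2, 3 and 5, $\sup_x\varphi$ is therefore controlled. Distinguishing $|v|\leq\rho$ and $|v|>\rho$ in \eqref{grad}, we find $\la^4|Kf|\leq C\rho^4\varphi+C\rho^{-1}N$. Thus
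\[
\la^4|f^1|\leq C\rho^4\big[\sup_x\varphi\big]_t+C\rho^{-1}[N]_t .
\]
Since $\rho$ is arbitrary, $\sup_{x,v}\la^4|f^1|$ is controlled. Hence so is $N$.
\end{proof}

From now on $\eps_0$ is fixed as in Proposition \ref{unif}.

\begin{lem}\label{boot}
There is a constant $C_3$ with the following property. For every $T>0$ there is $\eps(T)>0$ such that, if $N(0)+r(0)\leq\eps(T)$, then every local solution extends to $[0,T]$. Every solution on $[0,T]$ with such data satisfies \eqref{small} and
\[
N(t)\leq C_3N(0),\qquad r(t)\leq r(0)+CTN(0).
\]
\end{lem}

\begin{proof}
Let $\eps_1\leq\eps_0$, and suppose that $N+r\leq\eps_1$ on $[0,t]$, with $t\leq T$. Lemma \ref{energy} and Proposition \ref{unif} give
\[
\sup_{[0,t]}N\leq CN(0)+C(T\eps_1)^{1/2}\sup_{[0,t]}N .
\]
If $\eps_1$ is small in terms of $T$, then $N\leq C_3N(0)$ on $[0,t]$, with $C_3$ independent of $T$.

By Lemma \ref{shorttime}, $N\leq C_2C_3N(0)$ up to time $t+s_1$, as long as the solution is defined. Moreover $|r'|\leq CN$. If $\eps(T)$ is small compared with $\eps_1$, the inequality $N+r\leq\eps_1$ therefore persists up to $t+s_1$. Starting from $t=0$, finitely many steps cover the interval of definition. These bounds give a uniform existence time in Theorem \ref{local}, so the solution extends to $[0,T]$.
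\end{proof}

\subsection{Decay of the energy}
\begin{lem}\label{decay}
For each $\theta>0$ there are $T_\theta>0$ and $0<\eps_\theta\leq\eps(T_\theta)$ with the following property. Every solution on $[0,T_\theta]$ with $N(0)+r(0)\leq\eps_\theta$ satisfies $\E(t)\leq\theta N(0)^2$ for some $t\leq T_\theta$.
\end{lem}

\begin{proof}
\emph{Step 1. A normalized sequence.} Suppose that the statement fails. For each integer $m\geq1$ there is then a solution on $[0,m]$ such that, with $\ell_m=N_m(0)$,
\[
\ell_m+r_m(0)\leq\min(\eps(m),m^{-2}),\qquad \E_m>\theta\ell_m^2\ \text{ on }[0,m].
\]
By Lemma \ref{boot}, $N_m\leq C_3\ell_m$, so $\ell_m>0$. The same lemma gives $\sup r_m\to0$. By Lemma \ref{energy}, $\int_0^m\mathcal D_m\leq C\ell_m^2$. We select a unit interval on which $\int\mathcal D_m\leq C\ell_m^2/m$ and translate it to $[0,1]$. On this interval the motions converge in $C^1$ to the constant motion with gas region $\Omega^*$.

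\emph{Step 2. Passage to the limit.} Apply Lemma \ref{compact} to $\sm f_m/\ell_m$. Along a subsequence, $f_m/\ell_m\rightharpoonup f$, and $\mathbf Pf_m/\ell_m$ converges strongly in $L^2$. By \eqref{grad} and the choice of the interval, $(f_m-\mathbf Pf_m)/\ell_m\to0$ in $L^2$. Hence $f_m/\ell_m\to f$ in $L^2$ and $f=\mathbf Pf$. By \eqref{quad} and $L\mathbf P=0$,
\begin{equation}\label{lim}
f=\sm\,(a_0+a_1\cdot v+a_2|v|^2),\qquad \partial_tf+v\cdot\nabla_xf=0\quad\text{in }(0,1)\times\Omega^*\times\R^3 .
\end{equation}

We have $|g_m|\leq C\ell_m$. By \eqref{Hol}, after a further extraction, $Y_m/\ell_m$ converges in $C([0,1];H^{9/8})$, and the normalized velocities of the bodies and of the mean height converge uniformly. In particular, $(h_m-\bar h_m)/\ell_m\to\eta$ and $w_m/\ell_m\to\hat w$, where $\hat w=0$ on the bottom. We may also assume that $\vartheta_m/\ell_m\rightharpoonup\hat\vartheta$ weakly-$*$. The boundary part of $\mathcal D_m$ and Lemma \ref{compact}(ii) show that
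\begin{equation}\label{limb}
f=\sm\,(\hat\vartheta+v\cdot\hat w)\qquad\text{on }(0,1)\times\partial\Omega^*\times\R^3 .
\end{equation}

\emph{Step 3. The limit vanishes.} Comparing powers of $v$ in \eqref{lim}, we get
\[
\nabla a_2=0,\qquad \tfrac12(\nabla a_1+\nabla a_1^\top)=-\partial_ta_2\,I,\qquad \nabla a_0=-\partial_ta_1,\qquad \partial_ta_0=0 .
\]
The lift of $\Omega^*$ to $\R^3$ is connected, because $\Omega^*$ is connected and contains a layer along the bottom. The limit domain does not move, so we may mollify in time. Then $a_2$ is constant in $x$, $a_1$ is affine and $a_0$ is quadratic. Thus \eqref{limb} holds classically, and it gives $a_2=0$ and $a_1=\hat w$ on $\partial\Omega^*$.

It follows that $a_1$ is a rigid velocity field which vanishes on the bottom. Hence $a_1=0$. Removing the mollification, we find that $\hat w=0$ and that $f=a_0\sm$ with $a_0$ constant.

By \eqref{load} and Lemma \ref{compact}(ii), $g_m/\ell_m\rightharpoonup a_0n$. Since $\partial_th_m/\ell_m\to0$, the plate equation becomes
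\[
\alpha\Delta^2\eta-\beta\Delta\eta=a_0 .
\]
Integration over $\T^2$ gives $a_0=0$. Then $\eta=0$, because $\eta$ has zero mean.

All the convergences in the energy are strong, so $\ell_m^{-2}\int_0^1\E_m\,dt\to0$. This contradicts $\E_m>\theta\ell_m^2$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{global}]
Choose $\theta$ such that $C_1\sqrt{2\theta}\leq1/4$, and let $T=T_\theta+T'$. Suppose that $N(0)+r(0)\leq\eps'$, where $\eps'\leq\min(\eps_\theta,\eps(T))$ is small in terms of $T$ and $\theta$. By Theorem \ref{local} and Lemma \ref{boot}, solutions exist on $[0,T]$. Lemmas \ref{energy}, \ref{boot} and \ref{decay} give
\[
\E\leq CN(0)^2\ \text{ on }[0,T_\theta],\qquad \E\leq2\theta N(0)^2\ \text{ on }[T_\theta,T],
\]
with $C$ independent of $T'$. Proposition \ref{unif} then yields
\[
N(T)\leq\big(Ce^{-\lambda T'}+\tfrac14\big)N(0).
\]
We fix $T'$ so that $N(T)\leq N(0)/2$, and then we fix $\eps'$.

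We now repeat the argument on the intervals $[kT,(k+1)T]$. As long as $N(kT)+r(kT)\leq\eps'$, we obtain
\[
N((k+1)T)\leq2^{-k-1}N(0),\qquad r((k+1)T)\leq r(0)+2CTN(0).
\]
If $\eps_*(1+2CT)\leq\eps'$, the smallness condition is reproduced at every step. Hence every solution extends to $[0,\infty)$, and $N(t)\leq2C_3\,2^{-t/T}N(0)$.

The time derivatives of $\bar h$, $q_i$ and $R_i$ are $O(N)$. These quantities therefore converge at the same rate, and the limit is admissible by \eqref{small}. Finally, \eqref{green} with $\psi=1$ shows that the mass is conserved. Thus
\[
\iint F_0\,dv\,dx=|\Omega(t)|+O(N(t))=\bar h(t)-\sum_i|S_i|+O(N(t)),
\]
which identifies $h^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vessel}]
We delete the plate and replace the bottom by the wall of the vessel, described by a smooth defining function in Lemma \ref{short}. No periodic copies occur. The only argument which changes is Step 3 of Lemma \ref{decay}.

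There, $a_1$ is a rigid field which vanishes on the wall of the vessel. A non-zero rigid field vanishes at most on a line, so $a_1=0$. As before, $\hat w=0$ and $f=a_0\sm$ with $a_0$ constant. The mass and the volume $|\Omega(t)|$ are both conserved. The normalization therefore gives $\iint\sm f_m\,dv\,dx=0$ at all times, and so $a_0=0$.
\end{proof}

\end{document}
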